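\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\pE}{\widetilde{\mathbb{E}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\avg}{avg}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\poly}{poly}

\title{Sample-Optimal Private Regression\\ from Two Moment Inequalities}
\author{Claude}
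\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Anderson, Bakshi, Majid and Tiegel proved that Gaussian linear regression with
unknown covariance has a polynomial-time estimator that is differentially
private, robust to outliers and essentially sample-optimal. We give a short
proof of their theorem, for both pure and approximate privacy.

The proof uses one explicit semidefinite program in which the data enter
through just two moment inequalities. Both remain true when a sample is
deleted. This gives privacy and robustness together, and leaves only
uncorrupted data to analyze. The feasible parameters already form a set of the
right shape, so the unknown covariance never has to be inverted. The proof also
lowers the term $\log^2(1/\beta)$ in the sample complexity to $\log(1/\beta)$,
where $\beta$ is the failure probability.
\end{abstract}

\section{Introduction}

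A regression fitted to personal records should reveal little about any one
record, and a few bad records should not ruin it. Meeting both requirements is
especially hard when the covariance $\Sigma$ of the covariates is unknown.
Prediction error is measured in the norm defined by $\Sigma$, so the noise added
for privacy has to be shaped by $\Sigma$. But a private estimate of $\Sigma$
pays for $d^2$ parameters, and the regression vector has only $d$.

Anderson, Bakshi, Majid and Tiegel~\cite{ABMT} overcame this difficulty in
polynomial time. Their proof is long. It builds a sum-of-squares estimator on a
repaired copy of the dataset and represents $\Sigma^{-1}$ inside the proof
system. For approximate privacy it repeats the identifiability argument on
worst-case inputs. We ask:
\begin{quote}
\centering\emph{How little machinery does sample-optimal private regression need?}
\end{quote}

\subsection{Our Results}

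We show that two moment inequalities are enough. A dataset $Z$ is a list of $n$
records $(x_i,y_i)\in\R^d\times\R$, and $d_H(Z,Z')$ counts the positions at
which two datasets differ.

\begin{definition}[Differential Privacy]
An algorithm $\mathcal M$ is $(\eps,\delta)$-DP if
$\Pr[\mathcal M(Z)\in S]\le e^{\eps}\Pr[\mathcal M(Z')\in S]+\delta$ for all
events $S$ whenever $d_H(Z,Z')\le1$. It is $\eps$-DP if this holds with
$\delta=0$.
\end{definition}

\begin{problem}[Robust Regression]\label{prob}
Fix an unknown $\theta^*\in\R^d$ and an unknown, possibly singular, matrix
$\Sigma\succeq0$. Draw $n$ independent records with $x_i\sim\cN(0,\Sigma)$ and
$y_i=\ip{x_i,\theta^*}+\zeta_i$, where $\zeta_i\sim\cN(0,1)$ is independent of
$x_i$. An adversary inspects them and replaces at most $\eta n$. From this
\emph{$\eta$-corrupted sample}, find $\hat\theta$ for which
$\norm{\Sigma^{1/2}(\hat\theta-\theta^*)}$ is small. The square of this quantity
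is the excess prediction error.
\end{problem}

\begin{theorem}[Optimal Private Regression, see Theorem~\ref{thm:main}]\label{thm:intro}
Let $\alpha,\beta,\eps,\delta\in(0,1)$. Let $\eta$ be at most a small absolute
constant, with $\eta\log(1/\eta)\le\alpha$. Suppose that $\norm{\theta^*}\le R$
and $\Sigma\preceq LI$. There is an $\eps$-DP algorithm, running in time
$\poly(n,\log R,\log L)$, that achieves
$\norm{\Sigma^{1/2}(\hat\theta-\theta^*)}\le O(\alpha)$ with probability
$1-\beta$ from an $\eta$-corrupted sample of size
\[
n\ \ge\ \tilde O\Big(\frac{d^2+\log(1/\beta)}{\alpha^2}
 +\frac{d+\log(1/\beta)}{\alpha\eps}\Big)
 +O\Big(\frac{d\log(2+R\sqrt L)}{\eps}\Big).
\]
Here $\tilde O$ hides only powers of $\log(2/\alpha)$. Under $(\eps,\delta)$-DP
the last term is replaced by $O(\log(1/\delta)/\eps)$, and no bound on $\Sigma$
has to be supplied.
\end{theorem}

\begin{remark}[Comparison]
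This is the main theorem of \cite[Theorem 1.4]{ABMT}, with $\log(1/\beta)$ in
place of $\log^2(1/\beta)$ in the first term. Its authors expected this
improvement to be possible \cite[Remark 1.5]{ABMT}. We do not revisit their
lower bounds or their application to mean estimation. Table~\ref{tab} compares
the two proofs. Ours cites only general concentration inequalities, the
ellipsoid method, and volume estimation and sampling for convex bodies. It
assumes no theorem about robust or private estimation.
\end{remark}

\begin{table}[ht]
\centering\small
\begin{tabular}{p{0.19\textwidth}p{0.42\textwidth}p{0.29\textwidth}}
\toprule
Task & Proof in \cite{ABMT} & This proof\\
\midrule
Locating $\theta^*$ & Normal equations on replacement samples, with a coarse
and a refined sum-of-squares proof & One inequality, used at two test vectors
(Lemma~\ref{lem:sound})\\[2pt]
Controlling $\Sigma$ & Two-sided estimate from certifiable hypercontractivity
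& One scalar quadratic inequality (Lemma~\ref{lem:var})\\[2pt]
Unknown geometry & Variable for $\Sigma^{-1}$, proof of its accuracy, closeness
constraint & No separate step\\[2pt]
Outliers & Tracked through the estimates & Deleted (Lemma~\ref{lem:stable})\\[2pt]
Approximate DP & Worst-case identifiability through product pseudo-expectations
& A test on volumes (Appendix~\ref{app:mech})\\
\bottomrule
\end{tabular}
\caption{The steps of the two proofs.}\label{tab}
\end{table}

\section{Technical Overview}

This section gives intuition only; the proofs do not depend on it.

\subsection{Regression from Upper Bounds Alone}

The normal equations fail once a sample is removed, so a program that imposes
them needs variables for replacement samples. An upper bound on a sum of
nonnegative terms survives the removal. We use the data only in constraints of
the second kind.

\paragraph{Locating the parameter.}
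Suppose first that $\Sigma=I$, and let $\Delta=\theta-\theta^*$ for a candidate
$\theta$. The population loss at $\theta+v$ is $1+\norm{\Delta+v}^2$. We require
the loss of the retained samples at $\theta+v$ to be at most about
$1+\norm v^2$, for every $v$. A unit step in the direction of $\Delta$ exceeds
this bound by at least $2\norm\Delta$. Deleting an $\eta$-fraction of the samples
can hide only $O(\eta\log(1/\eta))$ of the excess, which is the rate we want.
When $\Sigma$ is unknown we replace $\norm v^2$ by $v^\top Mv$ for a matrix
variable $M$. We then need only prevent $M$ from being too large.

\paragraph{Bounding the variance.}
Consider a direction in which the data are $g\sim\cN(0,1)$ and the claimed
variance is $m$. If the claim were correct, $\E(g^2-\lambda m)^2$ would equal
$(\lambda^2-2\lambda+3)m^2$. We impose this value as an upper bound, which says
that
\[
(m-1)\big((2\lambda-3)m-3\big)\le0 .
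\]
For large $\lambda$ this forces $m\le1$, and the left side has slope about
$2\lambda$ at $m=1$. Deletions perturb the inequality by
$O(\eta\log^2(1/\eta)+\eta\lambda^2)$. The choice $\lambda=\log(1/\eta)$
therefore gives $m\le1+O(\eta\log(1/\eta))$.

\subsection{The Exponential Mechanism on Nested Bodies}

Let $K_t$ be the set of parameters that satisfy a convex relaxation of the two
inequalities after $t$ deletions. Changing one record shifts $t$ by at most one.
We choose $t$ with probability proportional to $e^{-\eps t}\vol K_t$ and output
a uniform point of $K_t$. On uncorrupted data, these sets lie between two balls
in the norm defined by $\Sigma$. The relevant ratio of volumes is thus
$(1/\eta)^{O(d)}$ for every $\Sigma$, so the cost of privacy is linear in $d$.

\section{Related Work}

\paragraph{Private Linear Regression.}
The closest work is \cite{ABMT}, and we know of no other proof of its theorem.
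Earlier estimators take exponential time \cite{LKO,AUZ}, or give approximate
privacy with a worse dependence on the privacy parameters, as in \cite{BHH}.
Later work treats identity covariance \cite{CDMM}, robust regression with
subquadratically many samples \cite{ABCS}, and pure privacy for sparse and
low-rank problems \cite{CSS}.

\paragraph{Robust Estimation.}
Upper bounds on reweighted second moments are a standard tool for robust mean
estimation \cite{DKK,CDG}, and our first inequality is an analogue for
regression. The use of fourth moments to control a Gaussian covariance goes back
to \cite{DKK}. From Kothari, Manohar and Zhang \cite{KMZ} we take the idea of
applying tail bounds to the pseudo-expectations of the indicator variables,
outside the proof system. That robustness boosts the success probability,
through concentration in Hamming distance, appears in \cite{DdNS,CL}. Our
improved dependence on $\beta$ comes from that observation.

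\paragraph{From Robustness to Privacy.}
Like \cite{ABMT}, we follow the plan of \cite{HKM,HKMN}: run the exponential
mechanism \cite{MT} on a convex relaxation and compare volumes. Deleting a
sample inside a pseudo-expectation, and letting the numerical slack grow with
$t$, also come from \cite{HKMN}. Sampling through approximate volumes of nested
bodies was used in \cite{KSS}. Our test for approximate privacy is an instance
of propose-test-release \cite{DL}, adapted from the volume conditions of
\cite{BGSUZ,AJRV}. The contribution here is the pair of constraints
\eqref{eq:A} and \eqref{eq:B}, and their analysis.

\section{Preliminaries}

\subsection{Notation}

We write $\avg_i$ for $\frac1n\sum_{i=1}^n$ and
$\norm v_\Sigma=\norm{\Sigma^{1/2}v}$. All constants are absolute, and $C$
denotes a sufficiently large one. Throughout, $0<\eta\le\eta_0$ for a
sufficiently small constant $\eta_0$, and $\lambda=\log(1/\eta)$. Algorithms read
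real inputs to polynomially many bits.

Dividing the covariates by $\sqrt L$ multiplies $\theta^*$ by $\sqrt L$ and
preserves the error. After replacing $R$ by $\lceil R\sqrt L\,\rceil$, we may
therefore assume that
\[
\Sigma\preceq I,\qquad R\ge1,\qquad
\theta^*\in D:=\{\vartheta\in\R^d:\norm\vartheta\le R\}.
\]
For $\rho>0$ let $E(\rho)=\{\vartheta\in D:\norm{\vartheta-\theta^*}_\Sigma\le\rho\}$.

\subsection{Concentration Bounds}

\begin{definition}[Regular Dataset]\label{def:reg}
A dataset is \emph{regular} if $x_i=\Sigma^{1/2}g_i$ and
$y_i=\ip{x_i,\theta^*}+\zeta_i$, where the vectors $z_i=(g_i,\zeta_i)$ and the
matrices $W_i=z_iz_i^\top-I$ satisfy the following, for a suitable constant $C_0$.
\begin{enumerate}
\item[(R1)] $\norm{\avg_iW_i}_F\le\eta$.
\item[(R2)] $\big|\avg_i\ip{P,W_i}^2-2\norm P_F^2\big|\le\eta\norm P_F^2$ for all
symmetric $P$.
\item[(R3)] $\avg_iw_i\ip{z_i,a}^4\le C_0\eta\lambda^2$ for all unit vectors $a$
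and all $w\in[0,1]^n$ with $\avg_iw_i\le10\eta$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:reg}
If $n\ge C(d^2+\log(1/\beta))/\eta^2$, then with probability $1-\beta$ an
$\eta$-corrupted sample is within Hamming distance $2\eta n$ of a regular dataset.
\end{lemma}

The proof is routine and is given in Appendix~\ref{app:conc}.

\subsection{Sum-of-Squares Background}

Our variables are $b\in\{0,1\}^n$ and $u=(\theta,M)$, where $\theta\in\R^d$ and
$M$ is a symmetric $d\times d$ matrix. The value $b_i=1$ means that record $i$ is
deleted, and $|b|=\sum_ib_i$. A function of $(b,u)$ is \emph{biaffine} if it is a
linear combination of the monomials $1,b_i,u_j,b_iu_j$. A
\emph{pseudo-expectation} is a linear functional $\pE$ on the span of the
products of two biaffine functions, such that
\[
\pE1=1\qquad\text{and}\qquad\pE f^2\ge0\ \text{ for every biaffine }f .
\]
We work with functions on the cube, so $b_i^2=b_i$.

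Let $\ell$ be an affine function of $u$. Then $(\pE\ell)^2\le\pE\ell^2$, and both
$b_i\ell^2$ and $(1-b_i)\ell^2$ are squares of biaffine functions. In particular
$\bar b_i:=\pE b_i$ lies in $[0,1]$. Recall also that a nonnegative quadratic
polynomial is a sum of squares of affine functions.

\begin{fact}[Deletion Inequality]\label{fact:del}
For real numbers $h_i$ and affine functions $p_i$ of $u$,
\[
\pE\avg_i(1-b_i)(h_i-p_i)^2\ \ge\
\pE\avg_i(h_i-p_i)^2-2\avg_i\bar b_ih_i^2-2\,\pE\avg_ib_ip_i^2 .
\]
\end{fact}
\begin{proof}
The difference of the two sides is $\pE\avg_ib_i(h_i+p_i)^2$.
\end{proof}

\subsection{Robustness to Privacy}

\begin{definition}[Stable Family]
A \emph{stable family} assigns to each dataset $Z$ compact convex sets
$K_1(Z),\dots,K_n(Z)\subseteq D$, possibly empty, such that
\[
K_t(Z)\subseteq K_{t+1}(Z')\qquad\text{whenever }d_H(Z,Z')\le1 .
\]
It is \emph{efficient} if in time $\poly(n,d,\log R)$ one can decide whether
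$K_t(Z)$ is empty and, if it is not, find a ball of radius $1/\poly(n,R)$ inside
it. We also require a polynomial-time weak membership oracle for each nonempty
set. Given a point and $\xi>0$, the oracle correctly asserts either that the
point is outside the set or that it is within distance $\xi$ of the set.
\end{definition}

\begin{lemma}[Sampling from a Stable Family]\label{lem:mech}
Fix an efficient stable family and write $V_t=\vol K_t(Z)$. Let
$\eps,\beta,\delta,r\in(0,1)$, and let $k,T$ be positive integers with $16\mid T$
and $4k\le T\le n/2$. There are a $6\eps$-DP algorithm and a
$(7\eps,3\delta)$-DP algorithm with the following guarantee. Suppose that
$V_k>0$, that $\eps k\ge\log\frac{V_{2T}}{\beta V_k}$, and that, respectively,
\[
\eps T\ge C\log\frac{\vol D}{\beta V_k}
\qquad\text{or}\qquad
\eps T\ge C\log\frac{2V_{2T}}{\beta\delta V_k}.
\]
Then the output is within distance $r$ of $K_{2k}(Z)$ with probability
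$1-O(\beta)$. The running time is polynomial in $n$, $d$, $1/\eps$,
$\log\frac{R}{r\beta}$ and, for the second algorithm, $\log(1/\delta)$.
\end{lemma}

This lemma involves no statistics. We prove it in Appendix~\ref{app:mech}.

\section{Private and Robust Regression}

\begin{theorem}[Full Version of Theorem~\ref{thm:intro}]\label{thm:main}
Consider Problem~\ref{prob} with $0<\eta\le\eta_0$, $\norm{\theta^*}\le R$ and
$\Sigma\preceq LI$. Let $\beta,\eps,\delta\in(0,1)$ and
\[
n_0=\frac{d^2+\log(1/\beta)}{\eta^2}+\frac{d\log(1/\eta)+\log(1/\beta)}{\eta\eps}.
\]
In time $\poly(n,\log R,\log L)$ one can achieve
$\norm{\hat\theta-\theta^*}_\Sigma\le O(\eta\log(1/\eta))$ with probability $1-\beta$,
\begin{enumerate}
\item under $\eps$-DP, if $n\ge C\big(n_0+d\log(2+R\sqrt L)/\eps\big)$;
\item under $(\eps,\delta)$-DP, if $n\ge C\big(n_0+\log(1/\delta)/\eps\big)$.
\end{enumerate}
The second statement also holds when no $L$ is supplied, with
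$\log(2+\max_i\norm{x_i})$ in place of $\log L$ in the running time.
\end{theorem}

To deduce Theorem~\ref{thm:intro}, increase $\eta$ until
$\eta\log(1/\eta)=\alpha$ or $\eta=\eta_0$. The sample is still
$\eta$-corrupted, and now $1/\eta=O(\log(2/\alpha)/\alpha)$. From here on we use
the normalization $\Sigma\preceq I$, $R\ge1$, and assume $n\ge Cd^2/\eta^2$.

\paragraph{The program.}
For $1\le t\le n$, let $\cC_t$ be the set of pseudo-expectations with
$\pE\norm\theta^2\le R^2$ and $\pE\norm M_F^2\le d$ that obey the deletion budget
\begin{equation}\label{eq:budget}
\pE\,|b|\,\ell^2\le t\,\pE\,\ell^2\qquad\text{for every affine function $\ell$ of $u$.}
\end{equation}
This convex set does not depend on the data. The data enter through two
constraints, imposed for all $s\in\R$, $v\in\R^d$ and symmetric $P\in\R^{d\times d}$:
\begin{align}
&\pE\avg_i(1-b_i)\big(s(y_i-\ip{x_i,\theta})-\ip{x_i,v}\big)^2\notag\\
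&\qquad\le(1+3\eta)\,\pE\big[s^2+v^\top Mv\big]+\sigma\,(s^2+\norm v^2),
\tag{A}\label{eq:A}\\[4pt]
&\pE\avg_i(1-b_i)\ip{P,\,x_ix_i^\top-\lambda M}^2\notag\\
&\qquad\le(1+3\eta)\,\pE\big[2\tr(PMPM)+(\lambda-1)^2\ip{P,M}^2\big]+\sigma\norm P_F^2.
\tag{B}\label{eq:B}
\end{align}
Each bracket is the expectation of the corresponding square in the Gaussian model
with parameters $(\theta,M)$. Each constraint compares two quadratic forms, so it
is a linear matrix inequality in $\pE$.

Let $\sigma_Z(\pE)$ be the least $\sigma\ge0$ for which both constraints hold.
This slack is needed only for numerical purposes, and it will be at most
$\sigma_0:=\eta\,(\eta/2R)^4$. If $\sigma\le\sigma_0$ and $\norm v\le2R/\eta$, then
the slack terms at $(s,v)=(1,v)$ and at $P=vv^\top$ are at most $\eta$.

\begin{lemma}[Stability]\label{lem:stable}
If $d_H(Z,Z')\le1$ and $\pE\in\cC_t$, then some $\pE'\in\cC_{t+1}$ has
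$\pE'\theta=\pE\theta$ and $\sigma_{Z'}(\pE')\le\sigma_Z(\pE)$.
\end{lemma}
\begin{proof}
Let the datasets agree outside position $j$, and put $\pE'f=\pE[f|_{b_j=1}]$. The
substitution preserves biaffine functions and fixes functions of $u$. It raises
the left side of \eqref{eq:budget} by $\pE(1-b_j)\ell^2\le\pE\ell^2$. In
\eqref{eq:A} and \eqref{eq:B} it removes the nonnegative $j$th term on the left
and changes nothing else.
\end{proof}

\begin{lemma}[Feasibility]\label{lem:feas}
Let $Z$ be regular and $\vartheta\in E(\eta)$. Evaluation at
$(b,\theta,M)=(0,\vartheta,\Sigma)$ is an element of $\cC_1$ with $\sigma_Z=0$.
\end{lemma}
\begin{proof}
Membership in $\cC_1$ is clear. Put $a=\Sigma^{1/2}v$ and
$\Delta=\Sigma^{1/2}(\vartheta-\theta^*)$, so that $\norm\Delta\le\eta$. By (R1),
the left side of \eqref{eq:A} is at most
\[
(1+\eta)\big(s^2+\norm{a+s\Delta}^2\big)
\le(1+\eta)(1+\eta+\eta^2)(s^2+\norm a^2)\le(1+3\eta)(s^2+v^\top\Sigma v).
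\]
Put $Q=\Sigma^{1/2}P\Sigma^{1/2}$ and $c=(\lambda-1)\tr Q$. By (R1) and (R2), the
left side of \eqref{eq:B} is
\[
\avg_i\big(\ip{Q,g_ig_i^\top-I}-c\big)^2
\le(2+\eta)\norm Q_F^2+2\eta|c|\norm Q_F+c^2
\le(1+\eta)\big(2\norm Q_F^2+c^2\big).
\]
Finally, $\norm Q_F^2=\tr(P\Sigma P\Sigma)$ and $\tr Q=\ip{P,\Sigma}$.
\end{proof}

The main lemma is a converse.

\begin{lemma}[Accuracy]\label{lem:sound}
Let $Z$ be regular, and let $\pE\in\cC_t$ have $\sigma_Z(\pE)\le\sigma_0$. If
$t\le n/56$, then $\norm{\pE\theta-\theta^*}_\Sigma\le3$. If $t\le10\eta n$, then
$\norm{\pE\theta-\theta^*}_\Sigma\le O(\eta\lambda)$.
\end{lemma}

It rests on two estimates, in which $Z$ and $\pE$ are as in
Lemma~\ref{lem:sound}. From now on $\Delta=\Sigma^{1/2}(\theta-\theta^*)$, a
vector of affine functions of $u$.

\begin{lemma}\label{lem:energy}
If $t\le n/56$, then $\pE\avg_ib_i\ip{g_i,\Delta}^2\le\frac14\pE\norm\Delta^2$.
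\end{lemma}

\begin{lemma}\label{lem:var}
If $t\le10\eta n$, $\norm v_\Sigma=1$ and $\norm v\le2R/\eta$, then
$\pE\,v^\top Mv\le1+O(\eta\lambda)$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:sound}]
Write $\bar\Delta=\pE\Delta$; we must bound $\norm{\bar\Delta}$. Fix $v$ with
$\norm v\le2R/\eta$, and put
\[
a=\Sigma^{1/2}v,\qquad h_i=\zeta_i-\ip{g_i,a},\qquad p_i=\ip{g_i,\Delta}.
\]
At $s=1$, the left side of \eqref{eq:A} is $\pE\avg_i(1-b_i)(h_i-p_i)^2$. By (R1),
\[
\avg_i(h_i-p_i)^2\ge(1-\eta)\big(1+\norm{a+\Delta}^2\big).
\]
This is an inequality between quadratic polynomials in $\theta$, so it holds
under $\pE$. Combining it with Fact~\ref{fact:del}, Lemma~\ref{lem:energy} and
\eqref{eq:A} gives
\begin{multline}\label{eq:key}
(1-\eta)\big(1+\norm a^2+2\ip{a,\bar\Delta}\big)+\big(\tfrac12-\eta\big)\pE\norm\Delta^2\\
\le(1+3\eta)\big(1+\pE\,v^\top Mv\big)+\eta+2\avg_i\bar b_ih_i^2 .
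\end{multline}

First take $v=0$. Since $\avg_i\bar b_i\zeta_i^2\le1+\eta$, we get
$(\frac12-\eta)\norm{\bar\Delta}^2\le2+7\eta$, and so $\norm{\bar\Delta}\le3$.

Now let $t\le10\eta n$. We may assume $\norm{\bar\Delta}\ge\eta$. Take
$v=(\pE\theta-\theta^*)/\norm{\bar\Delta}$. Then $\norm v\le2R/\eta$,
$\norm a=1$ and $\ip{a,\bar\Delta}=\norm{\bar\Delta}$. By \eqref{eq:budget} we
have $\avg_i\bar b_i\le10\eta$, so Cauchy--Schwarz and (R3) give
\[
\avg_i\bar b_ih_i^2\le\big(10\eta\cdot\avg_i\bar b_ih_i^4\big)^{1/2}=O(\eta\lambda).
\]
By Lemma~\ref{lem:var}, inequality \eqref{eq:key} now yields
$2(1-\eta)(1+\norm{\bar\Delta})\le2+O(\eta\lambda)$. Hence
$\norm{\bar\Delta}=O(\eta\lambda)$.
\end{proof}

\subsection{The Two Estimates}

\begin{proof}[Proof of Lemma~\ref{lem:energy}]
Let $A=\avg_ib_i(g_ig_i^\top-I)$, so that
\[
\avg_ib_i\ip{g_i,\Delta}^2=\tfrac{|b|}n\norm\Delta^2+\Delta^\top A\Delta .
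\]
By (R2), the map $P\mapsto(\ip{P,g_ig_i^\top-I})_{i\le n}$ has operator norm at
most $\sqrt{3n}$, and hence so does its adjoint. Thus
$\frac3n\sum_ib_i^2-\norm A_F^2$ is a positive semidefinite quadratic form in $b$.
Now
\[
\Delta^\top A\Delta-\tfrac18\norm\Delta^2
\ \le\ 2\norm{A\Delta}^2
\ \le\ 2\norm A_F^2\norm\Delta^2
\ \le\ \tfrac{6|b|}n\norm\Delta^2 ,
\]
and each of the three gaps is a sum of squares of biaffine functions. The first
is $\frac18\norm{\Delta-4A\Delta}^2$. The second is
$2\sum_m\sum_{j<l}(A_{mj}\Delta_l-A_{ml}\Delta_j)^2$. The third is
$2\norm\Delta^2$ times the form above. Applying $\pE$ and \eqref{eq:budget},
\[
\pE\avg_ib_i\ip{g_i,\Delta}^2\le\big(\tfrac18+\tfrac{7t}n\big)\pE\norm\Delta^2
\le\tfrac14\pE\norm\Delta^2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:var}]
Let $m=v^\top Mv$ and $\bar m=\pE m$. We may assume $\bar m\ge1$. Put
$h_i=\ip{x_i,v}^2$. By (R1) and (R2), $|\avg_ih_i-1|\le\eta$ and
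$\avg_ih_i^2\ge3-3\eta$. Take $P=vv^\top$ in \eqref{eq:B}, and bound its left side
by Fact~\ref{fact:del} with $p_i=\lambda m$. Using (R3) and \eqref{eq:budget} for
the two subtracted terms, we find
\begin{multline*}
3-3\eta-2\lambda(1+\eta)\bar m+\lambda^2\,\pE m^2-2C_0\eta\lambda^2-20\eta\lambda^2\,\pE m^2\\
\le(1+3\eta)(\lambda^2-2\lambda+3)\,\pE m^2+\eta .
\end{multline*}
Therefore
\[
(2\lambda-3-23\eta\lambda^2)\,\pE m^2-2\lambda(1+\eta)\bar m+3\le O(\eta\lambda^2).
\]
The first coefficient is positive, so we may replace $\pE m^2$ by $\bar m^2$.
Since $\bar m\ge1$, this gives
\[
(\bar m-1)\big((2\lambda-3)\bar m-3\big)\le O(\eta\lambda^2)\,\bar m^2 .
\]
The second factor on the left is at least $\lambda\bar m$, because $\lambda\ge6$.
So $1-1/\bar m\le O(\eta\lambda)$, and the claim follows because $\eta\lambda$ is
small.
\end{proof}

\subsection{Private Regression}

The algorithm first projects each record onto the ball of radius $5R\sqrt n$.
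This does not increase Hamming distances. It also fixes every regular dataset,
since (R1) gives $\norm{z_i}^2\le2n$. We may thus assume that all records lie in
this ball. Put $\tau=\sigma_0/n$ and
\[
F_t(\vartheta;Z)=\min_{\pE\in\cC_t}\Big[\sigma_Z(\pE)+\norm{\vartheta-\pE\theta}\Big].
\]
The bracket is jointly convex in $(\vartheta,\pE)$, so $F_t$ is convex and
$1$-Lipschitz in $\vartheta$. The ellipsoid method evaluates $F_t$, and minimizes
it over $D$, to any accuracy $\xi$ in time $\poly(n,\log(R/\xi))$; see
Appendix~\ref{app:comp}. Deterministically compute a point $\vartheta_t\in D$ and
a number $f_t$ with $F_t(\vartheta_t;Z)\le f_t\le\min_DF_t(\cdot\,;Z)+\tau/2$. Define
\[
K_t(Z)=\begin{cases}
\{\vartheta\in D:F_t(\vartheta;Z)\le t\tau\}&\text{if }f_t\le(t-\frac12)\tau,\\
\emptyset&\text{otherwise.}
\end{cases}
\]
The second case discards sets that might be too thin to sample from.

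\begin{lemma}\label{lem:family}
The sets $K_t$ form an efficient stable family. If $Z$ is regular, then
\begin{enumerate}
\item $E(\eta)\subseteq K_1(Z)$;
\item $K_t(Z)\subseteq E(O(\eta\lambda))$ for $t\le10\eta n$;
\item $K_t(Z)\subseteq E(4)$ for $t\le n/56$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $\vartheta\in D$ has $F_t(\vartheta;Z)\le(t-1)\tau$, then the first case applies
and $\vartheta\in K_t(Z)$. Together with Lemma~\ref{lem:feas}, this gives item~1.
It also gives stability, because Lemma~\ref{lem:stable} shows that
$F_{t+1}(\vartheta;Z')\le F_t(\vartheta;Z)$. Every point of $K_t(Z)$ is within
distance $\sigma_0\le\eta$ of $\pE\theta$ for some $\pE\in\cC_t$ with
$\sigma_Z(\pE)\le\sigma_0$. So items~2 and~3 follow from Lemma~\ref{lem:sound}.

A nonempty $K_t(Z)$ contains every point of $D$ within distance $\tau/2$ of
$\vartheta_t$. It therefore contains the ball of radius $\tau/4$ centered at
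$(1-\frac{\tau}{4R})\vartheta_t$. Finally, suppose that $\vartheta\in D$ and
$F_t(\vartheta;Z)\le t\tau+\xi$, where $\xi\le\tau/2$. By convexity, moving a
fraction $2\xi/\tau$ of the way to $\vartheta_t$ lands in $K_t(Z)$. So approximate
evaluation of $F_t$ gives a weak membership oracle.
\end{proof}

\subsection{Proof of the Main Theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Run the appropriate algorithm of Lemma~\ref{lem:mech} on the family $K_t$, with
\[
k=\lceil3\eta n\rceil,\qquad T=16\lfloor n/3200\rfloor,\qquad r=\eta .
\]
That lemma gives privacy and the running time on every input.

By Lemma~\ref{lem:reg}, with probability $1-\beta$ there is a regular dataset
$Z^\circ$ with $d_H(Z,Z^\circ)\le k-1$. Apply stability along a path between the
two datasets. Since $3k\le10\eta n$ and $2T+k\le n/56$, Lemma~\ref{lem:family} gives
\begin{gather*}
E(\eta)\subseteq K_1(Z^\circ)\subseteq K_k(Z),\qquad
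K_{2k}(Z)\subseteq K_{3k}(Z^\circ)\subseteq E(O(\eta\lambda)),\\
K_{2T}(Z)\subseteq K_{2T+k}(Z^\circ)\subseteq E(4).
\end{gather*}
For $\rho\ge\eta$, shrinking $E(\rho)$ toward $\theta^*$ by the factor $\eta/\rho$
maps it into $E(\eta)$. Also $D=E(2R)$. Hence, even if $\Sigma$ is singular,
\[
\frac{V_{2T}}{V_k}\le\Big(\frac4\eta\Big)^d
\qquad\text{and}\qquad
\frac{\vol D}{V_k}\le\Big(\frac{2R}\eta\Big)^d .
\]
The assumed bounds on $n$ now imply the hypotheses of Lemma~\ref{lem:mech}. With
probability $1-O(\beta)$ the output is within distance $\eta$ of $K_{2k}(Z)$, and
so has error $O(\eta\lambda)$. Dividing $\eps,\delta,\beta$ by a constant proves
both items. Appendix~\ref{app:scale} shows how to find $L$ privately when it is
not supplied.
\end{proof}

\appendix

\section{Concentration Bounds}\label{app:conc}

We use textbook Gaussian estimates \cite{Ver} and the following general theorem.

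\begin{fact}[{\cite[Theorem 1]{ALPT}}]\label{fact:alpt}
Let $X_1,\dots,X_n$ be i.i.d.\ in $\R^p$, where $p\le n$, and let $\psi,K\ge1$.
Suppose that $\E\exp(|\ip{X_1,a}|/\psi)\le2$ for all unit vectors $a$, and that
$\max_i\norm{X_i}\le K(np)^{1/4}$ with probability at least $1-e^{-\sqrt p}$. Then,
with probability at least $1-2e^{-c\sqrt p}$ for an absolute constant $c>0$,
\[
\norm{\avg_iX_iX_i^\top-\E X_1X_1^\top}_{\mathrm{op}}\le C(\psi+K)^2\sqrt{p/n}.
\]
\end{fact}

\begin{proof}[Proof of Lemma~\ref{lem:reg}]
The uncorrupted sample comes from independent vectors $z_i\sim\cN(0,I_{d+1})$. We
first show that each of (R1)--(R3) holds with probability $0.9$. These conditions
pass to subsets of the coordinates, so by adding coordinates we may assume that
$d$ exceeds a large constant.

\emph{(R1).} Apply Markov's inequality to
$\E\norm{\avg_iW_i}_F^2=(d+1)(d+2)/n$.

\emph{(R2).} View the $W_i$ as vectors in the space of symmetric matrices, which
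has dimension $p=\Theta(d^2)$. If $\norm P_F=1$, then $\E\ip{P,W_i}^2=2$, and the
Hanson--Wright inequality gives $\psi=O(1)$. By the $\chi^2$ tail bound, with
probability $1-e^{-\sqrt p}$,
\[
\max_i\norm{W_i}_F\le\max_i\norm{z_i}^2+\sqrt{d+1}=O(\sqrt p+\log n)=O\big((np)^{1/4}\big).
\]
Now apply Fact~\ref{fact:alpt}.

\emph{(R3).} Let $N(y)=\max_w(\sum_iw_iy_i^4)^{1/4}$, where $w$ ranges over the
weights in (R3). This is a norm on $\R^n$, and $N(y)\le\norm y$. For
$y\sim\cN(0,I_n)$, splitting the sum at $y_i^2=4\lambda$ gives
\[
\E N(y)^4\le160\eta n\lambda^2+n\,\E\big[y_1^4\mathbf 1\{y_1^2>4\lambda\}\big]
=O(\eta n\lambda^2).
\]
Apply Gaussian concentration to the $1$-Lipschitz function $N$, and take a union
bound over a $\frac12$-net of the unit sphere of size $5^{d+1}$. With probability
$0.9$,
\[
\max_{\norm a=1}N\big((\ip{z_i,a})_{i\le n}\big)=O\big((\eta n\lambda^2)^{1/4}+\sqrt d\big).
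\]
This gives (R3), since $d^2\le\eta n$.

\emph{Boosting.} Let $H$ be the Hamming distance from $(z_1,\dots,z_n)$ to the
compact set of tuples satisfying (R1)--(R3). Changing one $z_i$ changes $H$ by at
most one. By McDiarmid's inequality \cite{McD}, each of the events
$H\ge\E H+s$ and $H\le\E H-s$ has probability at most $e^{-2s^2/n}$. Since
$\Pr[H=0]\ge\frac12$, it follows that $\E H\le\sqrt n$. So with probability
$1-\beta$ we have $H\le\sqrt n+\sqrt{n\log(1/\beta)}\le\eta n$. The adversary adds
at most $\eta n$ to the distance.
\end{proof}

\section{Deferred Proofs for Private Algorithms}

\subsection{Sampling from a Stable Family}\label{app:mech}

\begin{fact}[Volume and Sampling \cite{DFK,LS,LV}]\label{fact:vol}
Let $K\subseteq D$ be a convex body, given by a weak membership oracle and a ball
of radius $r_0$ inside it. Let $\eps,\xi,r\in(0,1)$. In time
$\poly(d,1/\eps,\log\frac{R}{r_0r\xi})$ one can estimate $\vol K$ within a factor
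$e^{\pm\eps}$, with failure probability $\xi$. In the same time one can sample,
within total variation distance $\xi$, the rounding of a uniform point of $K$ to
the grid $(r/d)\mathbb Z^d$.
\end{fact}

\begin{proof}[Proof of Lemma~\ref{lem:mech}]
We first assume that we have estimates $\hat V_t\in[e^{-\eps}V_t,e^\eps V_t]$ and
exact samples from the uniform distribution $U_t$ on $K_t(Z)$. Both algorithms
choose $t$ with probability proportional to $e^{-\eps t}\hat V_t$ and then sample
from $U_t$. The result has law $\pi=\mu/|\mu|$, where
\[
\mu=\sum_te^{-\eps t}\hat V_t\,U_t
\]
and $|\mu|$ is the total mass. Empty sets contribute zero. The pure algorithm
redefines $K_t=D$ for $t>T$, which preserves stability, and sums over all
$t\ge1$. The approximate algorithm sums over $t\le T$ and first runs a test.

Use primes for a neighboring dataset. Whichever valid estimates are used on the
two datasets, stability gives, for every event $S$,
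\begin{equation}\label{eq:shift}
\hat V_t\,U_t(S)\le e^{2\eps}\,\hat V'_{t+1}U'_{t+1}(S).
\end{equation}
The privacy bounds below therefore also hold after averaging over the estimates.

\paragraph{Pure privacy.}
Summing \eqref{eq:shift} gives $\mu\le e^{3\eps}\mu'$. By symmetry
$|\mu'|\le e^{3\eps}|\mu|$, so $\pi\le e^{6\eps}\pi'$.

\paragraph{Approximate privacy.}
Let $q$ be the largest $j\in\{1,\dots,T/16\}$ such that
\begin{equation}\label{eq:test}
\hat V_{T+j}<\delta\,e^{\eps(T/2-4j)}\,\hat V_{T/2-j},
\end{equation}
and let $q=0$ if there is none. Add Laplace noise of scale $1/\eps$ to $q$. The
algorithm samples from $\pi$ if the result exceeds $1+\log(1/\delta)/\eps$ and
$\mu\ne0$. Otherwise it outputs $0$.

By \eqref{eq:shift}, if $j\ge2$ satisfies \eqref{eq:test} for $Z$, then $j-1$
satisfies it for $Z'$. Thus $|q-q'|\le1$, and the probabilities of passing and of
failing the test change by a factor of at most $e^\eps$. If $q$ or $q'$ is zero,
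each dataset passes with probability at most $\delta$, and we are done. Otherwise
\eqref{eq:test} gives
\[
e^{-\eps T}\hat V_T\le e^{2\eps-\eps T}\hat V_{T+q}
<\delta e^{-\eps T/2}\hat V_{T/2-q}\le\delta|\mu| .
\]
Summing \eqref{eq:shift} over $t<T$ now gives
$\mu(S)\le e^{3\eps}\mu'(S)+\delta|\mu|$. By symmetry
$(1-\delta)|\mu'|\le e^{3\eps}|\mu|$. Hence $\pi(S)\le e^{6\eps}\pi'(S)+2\delta$,
and with the test included the algorithm is $(7\eps,2\delta)$-DP.

\paragraph{Accuracy.}
Compare the weight of each $t\in(2k,T]$ with that of $t-k$. In the pure case,
also compare the weight of each $t>T$ with that of $t-T+k$. This gives
\[
\Pr[t>2k]\le e^{2\eps}\Big(e^{-\eps k}\frac{V_T}{V_k}
 +e^{-\eps(T-k)}\frac{\vol D}{V_k}\Big),
\]
where the second term is absent in the approximate case. By hypothesis the bound
is $O(\beta)$. In the approximate case the hypothesis also gives
$e^{2\eps}V_{2T}/V_k<\delta e^{\eps T/4}$. So $j=T/16$ satisfies \eqref{eq:test},
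and the test passes with probability at least $1-\beta$.

\paragraph{Implementation.}
Round the output to the grid $(r/d)\mathbb Z^d$, and let $G$ be the finite set of
roundings of points of $D$. The levels $t>T$ merge into one geometric sum. By
Fact~\ref{fact:vol}, either rounded algorithm can be simulated within total
variation distance $\xi$, at a cost polynomial in $\log(1/\xi)$. This distance
includes the chance that a volume estimate fails. For approximate privacy, take
$\xi$ to be a small multiple of $\beta\delta$.

For pure privacy, take $\xi=\eps\beta/(2|G|)$, and with probability $\beta$ output
a uniform point of $G$ instead. The simulation adds at most $(1+e^{6\eps})\xi$ to
the privacy inequality at each point of $G$. The uniform component supplies a
margin of $(e^{6\eps}-1)\beta/|G|$, which is larger. So the algorithm is
$6\eps$-DP with no additive error.
\end{proof}

\subsection{Efficient Computability}\label{app:comp}

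The ellipsoid method \cite[Chapter 4]{GLS} minimizes a Lipschitz convex function,
given by an evaluation oracle, over a convex body with a weak membership oracle
and known inner and outer balls. Its running time is polynomial in the dimension
and in the logarithms of the radii, the Lipschitz constant and the accuracy. We
check that it applies to the programs defining $F_t$ and $\min_DF_t$.

Represent $\pE$ by its values on the $\poly(n)$ nonconstant monomials that are
multilinear in $b$. Then $\cC_t$ is defined by linear matrix inequalities whose
sizes and coefficients are $\poly(n)$. Every coordinate is an entry of the
positive semidefinite moment matrix, whose diagonal entries are at most $R^2+d$.
This gives an outer ball.

For an inner ball, take the true expectation over independent variables
$b_i\sim\mathrm{Bernoulli}(\frac1{2n})$ and $u_j$ uniform on
$\{\pm\frac1{2d}\}$. Its moment matrix is the Kronecker product of the
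second-moment matrices of $(1,b)$ and $(1,u)$, so its least eigenvalue is
$\Omega(1/(nd^2))$. It satisfies \eqref{eq:budget} with margin
$(t-\frac12)\E\ell^2$, and both norm bounds with margin at least $\frac34$. So
$\cC_t$ contains a ball of radius $1/\poly(n)$ around it.

Finally, $\sigma_Z(\pE)$ is the maximum of zero and the top eigenvalues of two
matrices that depend affinely on $\pE$. Their coefficients are at most
$\poly(n,R)$, because the records were projected. Hence $\sigma_Z$ is convex,
$\poly(n,R)$-Lipschitz, and computable to any required precision in polynomial
time.

\section{Approximate DP without a Covariance Bound}\label{app:scale}

We find a valid $L$ by a one-dimensional use of Lemma~\ref{lem:mech}, before any
rescaling or projection. Sort the numbers $\log\max(1,\norm{x_i}^2)$ as
$s_1\le\dots\le s_n$. With $k$ and $T$ as in the proof of Theorem~\ref{thm:main},
put
\[
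J_t=\big[\,s_{\lfloor n/2\rfloor-t}-1,\ s_{\lfloor n/2\rfloor+t}+1\,\big],
\qquad 1\le t\le2T .
\]
Changing one record shifts ranks by at most one, so $J_t(Z)\subseteq J_{t+1}(Z')$.
The approximate algorithm of Lemma~\ref{lem:mech} uses only the levels $t\le2T$.
It needs the ball $D$ only for computation, and intervals can be measured and
sampled directly. So it applies to this family.

Suppose that $\Sigma\ne0$ and let $x\sim\cN(0,\Sigma)$. Markov's inequality gives
$\Pr[\norm x^2>4\tr\Sigma]\le\frac14$ and
\[
\Pr\Big[\norm x^2<\frac{\tr\Sigma}{100}\Big]
\le e\cdot\E\,e^{-100\norm x^2/\tr\Sigma}
=e\cdot\det\Big(I+\frac{200\,\Sigma}{\tr\Sigma}\Big)^{-1/2}
\le\frac e{\sqrt{201}}<\frac14 .
\]
If $\Sigma=0$, both probabilities are zero. By Hoeffding's inequality, with
probability $1-\beta$ each of these tails contains fewer than $0.4n$ records of
the corrupted sample. In that case every point of $J_{2T}$ is within distance $6$
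of $s^*=\log\max(1,\tr\Sigma)$, while $J_k$ has length at least $2$. So
$V_{2T}/V_k\le6$, and the hypotheses of Lemma~\ref{lem:mech} hold. With
probability $1-O(\beta)$ its output $s$ satisfies $|s-s^*|\le7$, and then
$L=e^{s+7}$ satisfies $\Sigma\preceq LI$.

On every input, $0\le\log L\le s_n+9$. The sample size in item~2 of
Theorem~\ref{thm:main} does not depend on $L$. Running that algorithm with this
$L$, and composing the two privacy guarantees, proves the last sentence of the
theorem.

\end{document}
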